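\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rec}{\mathcal{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf Recurrence in a Growing Domain Can Depend Arbitrarily\\ on the Conductances}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
On a fixed graph, a bounded change of conductances cannot turn a recurrent random walk into a transient one. We show that this stability fails on graphs that grow with time, and we determine how badly it fails for one natural family of walks. Give conductance $s$ to the edges of $\Z^d$ parallel to the first axis and conductance $1$ to the rest, where $d\ge 3$. Confine the walk to a deterministic increasing sequence of finite connected sets exhausting $\Z^d$. We prove that the sets of values of $s$ for which such a walk can be recurrent are exactly the $G_\delta$ sets. For example, there is a growing domain on which simple random walk is recurrent while the walk with any other value of $s$ is transient. The proof treats each stage of growth as an open electrical circuit, replaces it by a `black box', and composes these black boxes in time.
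\end{abstract}

\section{Introduction}

A random walk with conductances moves across each available edge with probability proportional to the conductance of that edge. It is recurrent when the resistance from its starting point to infinity is infinite. Multiplying the conductances by factors bounded above and below changes this resistance by a bounded factor, so it does not affect recurrence \cite{LP}. This is why P\'olya's theorem does not care whether a walker slightly prefers one axis to another.

Now let the graph grow while the walker moves, following a plan fixed in advance. Even inside $\Z^3$ the walk can be recurrent, if the growth is slow. At each moment we still have an electrical circuit, but no single circuit describes the whole walk. Is recurrence still stable under bounded changes of the conductances?

The known results point towards a positive answer. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} conjectured that a walk among deterministically increasing conductances is recurrent if the final network is recurrent, and transient if the initial network is transient. Li and Park \cite{LiPark} recently proved this; see also Moumeni \cite{Moumeni}. Dembo, Huang and Sidoravicius \cite{DHS} proposed that for roughly round domains only the rate of growth matters, and proved this under further hypotheses. Other criteria use isoperimetry, volume growth or Poincar\'e inequalities \cite{DHMP,DHZ,Huang}. Hypotheses of these kinds survive bounded changes of conductance. So would recurrence itself, if the monotonicity principle proposed for unweighted growing graphs in \cite[Conjecture 1.8]{DHS} held with weights. Instability is known for conductances that oscillate in time \cite{ABGK,HK} or react to the walker \cite{ABGK}. For deterministic growth we know of no earlier answer.

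We show that the answer is no, even for the most regular perturbation we can think of. We keep the growing domain fixed, and change only the conductance $s$ of the edges parallel to the first axis. The set of $s$ for which the walk is recurrent is always a $G_\delta$, that is, a countable intersection of open sets. Our main result, Theorem \ref{thm:main}, says that there is no other restriction:
\begin{quote}
\emph{For $d\ge3$ and every $G_\delta$ set $\Rec\subseteq(0,\infty)$, there is a growing domain in $\Z^d$ on which the walk is recurrent for $s\in\Rec$ and transient for $s\notin\Rec$.}
\end{quote}
By the theorem of Li and Park, nothing like this happens in $\Z^2$.

The method resembles that of Baez, Fong and Pollard \cite{BFP}, whose term `black box' we use. They convert a detailed balanced Markov process with terminals into a circuit, extract its steady-state behavior from a minimum principle, and show that the resulting black boxes compose. They compose in space. We also compose in time: a part of the domain that grows quickly absorbs the walker for a while, so it acts as a temporary terminal. This gives a dictionary:

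\begin{center}
\begin{tabular}{|c|c|}\hline
\bf Circuits & \bf Growing domains\\ \hline
Node & Large solid region\\ \hline
Resistor & Bundle of long wires\\ \hline
Terminal & Region that is growing now\\ \hline
Ground & The origin\\ \hline
Composing black boxes & Passage of time\\ \hline
\end{tabular}
\end{center}

We borrow three ideas. Harmonic measure on a tree is very sensitive to the conductances, a fact that underlies the instability of the Liouville property \cite{Lyons,Benjamini} and of mixing times \cite{DP}. A symmetric random walk by homeomorphisms of the line has no drift in a suitable coordinate \cite{DKNP}. And Ramsey's theorem can hide the position of a number within an increasing sequence; arguments of this kind are familiar in learning theory \cite{ALMM}.

Section \ref{sec:overview} sketches the construction. Sections \ref{sec:domains} and \ref{sec:black} introduce growing domains and black boxes. Section \ref{sec:inter} defines a Markov chain built from interleavings of two sequences, and Section \ref{sec:sensitive} finds one whose lifetime is very sensitive to a parameter. Section \ref{sec:circuits} turns this chain into a circuit, and Section \ref{sec:build} builds the circuit inside $\Z^d$. Section \ref{sec:composing} composes the stages and proves the main theorem. Section \ref{sec:conclusions} lists some consequences. Appendix \ref{sec:ramsey} supplies the Ramsey lemma.

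\section{Overview}\label{sec:overview}

The construction passes through three kinds of object:
\[
\text{interleavings}\;\longrightarrow\;\text{circuits with changing terminals}\;\longrightarrow\;\text{growing domains}.
\]

Start in the middle. Take a circuit and a list of sets of terminals, and let a walker travel to each set in turn. If the sets are single nodes, the expected length of a round trip is given by effective resistances, so it is stable. We need to show that for larger sets it is not.

Think of each node as having a timetable of $N$ departure times. It is a terminal at all other times. A walker waits for the next departure, crosses one edge, and waits again. Suppose it leaves on the $i$th departure from one node. Which departure it catches at the next node depends only on $i$ and on how the two timetables interleave. Using Ramsey's theorem we can arrange that almost every node sees any prescribed mixture of interleavings. The index $i$ is then essentially a Markov chain, and the walker makes one step for each step of that chain.

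The number of steps is governed by an exact identity: it is small precisely when the visits of the chain are concentrated on few indices. We choose interleavings that imitate three involutions of a circle. With equal weights the visits are spread evenly. With unequal weights they follow a singular harmonic measure, and the number of steps collapses.

Finally, we make the nodes into solid cones in $\Z^d$ and join them by U-shaped wires. Deep and shallow wires respond differently to $s$, and this unbalances the weights. We get a finite period of growth during which the walker probably visits the origin if $s$ is near a chosen value, and probably avoids it if $s$ is far from that value. Then we bury the whole apparatus inside a larger one and begin again.

\section{Growing domains}\label{sec:domains}

Fix $d\ge3$. For $s>0$, give the edges of $\Z^d$ parallel to the first axis conductance $s$, and all other edges conductance $1$. We regard subsets of $\Z^d$ as induced subgraphs.

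\begin{defn}
A \define{growing domain} is a sequence $D_0\subseteq D_1\subseteq\cdots$ of finite connected sets with union $\Z^d$, where $D_0$ contains $0$ and at least one other point. The \define{$s$-walk} starts at $X_0=0$ and moves from $X_t$ to a neighbor in $D_t$, chosen with probability proportional to conductance.
\end{defn}

\begin{defn}
The $s$-walk is \define{recurrent} if it almost surely visits $0$ infinitely often, and \define{transient} if it almost surely visits $0$ finitely often. The \define{recurrence set} of a growing domain is the set of $s$ for which the $s$-walk is recurrent.
\end{defn}

\begin{prop}\label{prop:gdelta}
The recurrence set of any growing domain is a $G_\delta$.
\end{prop}

\begin{proof}
It equals
\[
\bigcap_{n,k\ge1}\ \bigcup_{T\ge1}\big\{s:\ \Prob_s(\text{at least $n$ visits to $0$ by time $T$})>1-1/k\big\},
\]
and these probabilities are continuous in $s$.
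\end{proof}

We use two standard heat kernel bounds for sets that do not change with time \cite[Chapter 4]{Barlow}. Let $s$ lie in a compact interval $J\subset(0,\infty)$. There is a constant $C$, depending only on $d$ and $J$, such that the $t$-step transition probabilities are at most $Ct^{-1/2}$ on any infinite connected subset of $\Z^d$, and at most $Ct^{-d/2}$ on $\Z^d$ itself.

Let $G_s$ be the potential produced in $\Z^d$ by a unit current from $0$ to infinity. The second bound shows that $G_s(v)\to0$ as $|v|\to\infty$, uniformly for $s\in J$. The resistance $R_s=G_s(0)$ is bounded above and below on $J$.

\section{Black boxing}\label{sec:black}

A \define{circuit} is a finite set $V$ with symmetric conductances $c(x,y)\ge0$, where $c(x,x)=0$ and the positive conductances form a connected graph. We write
\[
c(x)=\sum_y c(x,y),\qquad \Delta f(x)=\sum_y c(x,y)\big(f(x)-f(y)\big).
\]
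The walk on a circuit moves from $x$ to $y$ with probability $c(x,y)/c(x)$. It obeys detailed balance with populations $c(x)$.

Our circuits have a base node $z$, which we may join to an extra grounded node $o$ by a resistance $R$.

\begin{defn}
Let $S\subseteq V$ be a nonempty set of \define{terminals}. The \define{black box} $Q_S$ is the $V\times S$ matrix whose $y$th column is the potential of minimum power equal to $1$ at $y$ and to $0$ at $o$ and the other terminals.
\end{defn}

Thus $f=Q_S(\cdot,y)$ is the unique solution of
\begin{equation}\label{eq:box}
\Delta f(x)+1_{x=z}\,f(z)/R=0\quad(x\notin S),\qquad f(x)=1_{x=y}\quad(x\in S).
\end{equation}
Equivalently, $Q_S(x,y)$ is the probability that the walk from $x$ first meets $S$ at $y$ without having visited $o$.

\begin{defn}
An \define{itinerary} is a list $S_1,\dots,S_M$ of nonempty subsets of $V$. The walk starts at $z$, and on the $k$th \define{leg} it runs until it is in $S_k$, taking no steps if it is already there. The \define{avoidance probability} is the probability that it finishes without visiting $o$. A \define{tour} is an itinerary with $S_M=\{z\}$.
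\end{defn}

By the strong Markov property, black boxes compose: the avoidance probability is the sum of the entries in row $z$ of $Q_{S_1}\cdots Q_{S_M}$. Here we extend each matrix by zero to a $V\times V$ matrix.

Now leave $o$ unattached. Let $\psi_k(x)$ be the expected number of steps taken from $x$ on the $k$th leg, divided by $c(x)$. For any function $P$ on $V$,
\begin{equation}\label{eq:dynkin}
\E\big[P(\text{start of leg }k)-P(\text{end of leg }k)\big]=\sum_{x\notin S_k}\psi_k(x)\,\Delta P(x).
\end{equation}
For a tour, the sum $\lambda=\sum_k\psi_k(x)$ does not depend on $x$ \cite[Proposition 2.3]{AF}. Indeed, summing \eqref{eq:dynkin} over $k$ shows that $\sum_k\psi_k$ is harmonic. We call $\lambda$ the \define{occupation} of the tour. Multiplying all conductances by a constant divides $\lambda$ by that constant.

\begin{lem}\label{lem:repeat}
Fix a tour and $t>0$. Multiply the conductances in $V$ by $\kappa$, attach $o$, and repeat the tour $\lfloor t\kappa\rfloor$ times. As $\kappa\to\infty$ the avoidance probability tends to $e^{-t\lambda/R}$, where $\lambda$ is the original occupation. The convergence is uniform when $R$ and the conductances of a fixed set of edges range over a compact subset of $(0,\infty)$.
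\end{lem}

\begin{proof}
Let $Y$ be the number of steps from $z$ in one tour with $o$ unattached. Its mean is $\lambda c(z)$ and its second moment is uniformly bounded. With $o$ attached, a step from $z$ goes to $o$ with probability $p=1/(1+\kappa Rc(z))$, and otherwise has its original law. So one tour avoids $o$ with probability
\[
\E(1-p)^Y=1-\lambda/(\kappa R)+O(\kappa^{-2}).
\]
Raise this to the power $\lfloor t\kappa\rfloor$.
\end{proof}

\section{Interleavings}\label{sec:inter}

Write $[N]=\{1,\dots,N\}$.

\begin{defn}
An \define{interleaving} is an $N$-element subset $A$ of $[2N]$. For $i\in[N]$, let $g_A(i)\in[N+1]$ be one more than the number of elements of the complement $A^c$ lying below the $i$th element of $A$.
\end{defn}

For $i,j\in[N]$ we have
\begin{equation}\label{eq:dual}
g_A(i)>j\iff i\ge g_{A^c}(j),
\end{equation}
since both sides say that the $j$th element of $A^c$ lies below the $i$th element of $A$.

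\begin{defn}
Let $w$ be a probability distribution on interleavings with $w(A)=w(A^c)$. Its \define{index chain} moves from $i\in[N]$ to $g_A(i)$, with $A$ drawn from $w$, and stops at $N+1$. Let $h(i)$ be the expected number of steps starting from $i$. The \define{lifetime} is $\Lambda=h(1)$.
\end{defn}

In our examples $h$ is finite. It obeys $h(N+1)=0$ and
\begin{equation}\label{eq:h}
\sum_A w(A)\big(h(i)-h(g_A(i))\big)=1\qquad(i\in[N]).
\end{equation}
Let $\phi(i)$ be the expected number of visits to $i\in[N]$ starting from $1$, so that $\sum_i\phi(i)=\Lambda$. The symmetry of $w$ has a strong consequence.

\begin{lem}\label{lem:square}
We have $\sum_i\phi(i)^2=2\Lambda$.
\end{lem}

\begin{proof}
Put $U(j)=\sum_{i=j}^N\phi(i)$, with $U(N+1)=0$. Fix $j\in[N]$ and count the steps that land above $j$. Counting by destination, their expected number is $U(j+1)+1$. Counting by origin and using \eqref{eq:dual}, it is $\sum_Aw(A)U(g_{A^c}(j))$. As $w(A)=w(A^c)$, we get
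\[
U(j)-\sum_Aw(A)\,U(g_A(j))=\phi(j)-1.
\]
Multiply by $\phi(j)$ and sum over $j$. The left side becomes the expected total decrease of $U$ along the chain, which is $U(1)=\Lambda$. The right side becomes $\sum_j\phi(j)^2-\Lambda$.
\end{proof}

\section{A sensitive index chain}\label{sec:sensitive}

For $a=0,1,2$, let $\gamma_a$ be the homeomorphism of $\R$ that commutes with translation by $3$ and maps $[a,a+1]$ and $[a+1,a+3]$ linearly and increasingly onto $[a+1,a+3]$ and $[a+3,a+4]$. Then
\[
1\le\gamma_a(x)-x\le2,\qquad \gamma_a^{-1}(x)=\gamma_a(x)-3.
\]
So $\gamma_a$ and its inverse induce the same involution $\sigma_a$ of the circle $\R/3\Z$. This swaps the arc $I_a=[a,a+1]$ with the complementary arc, on which it halves lengths.

Choose integers $\ell,m\ge1$ and put
\[
b=2^\ell,\qquad n=3b,\qquad N=mn.
\]
Sort the $2N$ numbers $b\gamma_a(i/b)$ and $j$, for $i,j\in[N]$, putting those of the first kind first in case of a tie. Let $A_a$ be the set of positions of the first kind. Then
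\[
g_{A_a}(i)=\min\{\lceil b\gamma_a(i/b)\rceil,\ N+1\},\qquad
g_{A_a^c}(i)=\max\{\lfloor b\gamma_a^{-1}(i/b)\rfloor+1,\ 1\}.
\]
For $\theta>0$, put $p_0=\theta/(\theta+2)$ and $p_1=p_2=1/(\theta+2)$, and give each of $A_a,A_a^c$ the weight $p_a/2$. Write $\Lambda(\theta)$ for the lifetime. It is finite since $g_{A_a}(i)>i$.

Apart from truncation at $1$ and $N+1$, a step of this chain applies some $\gamma_a^{\pm1}$ to $i/b$ and then rounds up to the right end of a cell $[(j-1)/b,j/b]$ containing the result.

To study it we recall the harmonic measure of a free product \cite{DM}. Consider the random walk on the group freely generated by three involutions $\sigma_a$, with step probabilities $p_a$. The Cayley graph is the 3-regular tree, so the walk is transient and converges to an infinite reduced word. Let $F_a$ be the probability that it ever visits $\sigma_a$. Conditioning on the first step gives
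\[
F_a=p_a+\sum_{a'\ne a}p_{a'}F_{a'}F_a,
\]
so $F_a/(1-F_a^2)$ is proportional to $p_a$. The probability $x_a$ that the limiting word begins with $a$ obeys $x_a=F_a(1-x_a)$, and $\sum_ax_a=1$. Solving these equations,
\begin{equation}\label{eq:F}
F_1=F_2=\frac1{1+2F_0},\qquad \theta=\frac{4F_0^2}{(1-F_0)(1+2F_0)}.
\end{equation}
Thus $F_0$ is a continuous increasing function of $\theta$. The number $F_{\max}=\max_aF_a$ lies in $[\frac12,1)$ and equals $\frac12$ when $\theta=1$.

To a reduced word $a_1\cdots a_k$ attach the arc
\[
I(a_1\cdots a_k)=\sigma_{a_1}\cdots\sigma_{a_{k-1}}(I_{a_k}).
\]
For fixed $k$ these are the dyadic arcs of length $2^{1-k}$, and longer words give smaller nested arcs. So the limiting word determines a random point of the circle. Its law $\mu$ has no atoms, is invariant under applying a random $\sigma_a$, and gives the above arc mass $F_{a_1}\cdots F_{a_{k-1}}x_{a_k}$.

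\begin{lem}\label{lem:long}
If $m\ge2^\ell$, then $\Lambda(\theta)\ge\frac13\,m\,F_{\max}^{-\ell}$.
\end{lem}

\begin{proof}
Let $H\colon\R\to\R$ be a distribution function of the periodic lift of $\mu$, so $H(x+3)=H(x)+1$. By the invariance of $\mu$, the function
\[
\sum_a\frac{p_a}2\Big(H(\gamma_ax)+H(\gamma_a^{-1}x)\Big)-H(x)
\]
is constant. The reflection $x\mapsto1-x$ conjugates $\gamma_0,\gamma_1,\gamma_2$ to $\gamma_0^{-1},\gamma_2^{-1},\gamma_1^{-1}$ and preserves $\mu$. It therefore reverses the sign of this constant, which must be zero.

Every cell has mass at most $F_{\max}^\ell$. Hence an untruncated step changes $H(i/b)$ by at most $F_{\max}^\ell$ in mean, and always by at most $1$ in absolute value. Let
\[
f(i)=\big(H(i/b)-H(1/b)\big)^2.
\]
Truncation can only decrease $f$. So each step increases $f$ by at most $2mF_{\max}^\ell+1\le3mF_{\max}^\ell$ in mean. Since $f(1)=0$ and $f(N+1)=m^2$, the result follows.
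\end{proof}

\begin{lem}\label{lem:short}
For every compact set $\Theta\subset(0,\infty)\setminus\{1\}$ there are constants $\rho>\frac12$ and $C$ with this property. For each $\ell$, and all sufficiently large $m$, we have $\Lambda(\theta)\le Cm\rho^{-\ell}$ for all $\theta\in\Theta$.
\end{lem}

\begin{proof}
First we choose $\rho$. By \eqref{eq:F}, the inequality $\sum_aF_a^2/(\frac12+F_a^2)>1$ is equivalent to $(1-2F_0)^2>0$, so it holds on $\Theta$. Let $F_{a,k}$ be the probability that the group walk visits $\sigma_a$ within $k$ steps. By Dini's theorem we can fix $k\ge1$ and $\rho>\frac12$ such that the numbers $y_a=F_{a,k}^2$ satisfy $\sum_ay_a/(\rho+y_a)\ge1$ throughout $\Theta$. With $v_a=1/(\rho+y_a)$ this gives $\sum_{a'\ne a}y_{a'}v_{a'}\ge\rho v_a$. Iterating, for each $a_1$ and $j$ we get
\begin{equation}\label{eq:words}
\sum_{a_1a_2\cdots a_j\ \text{reduced}}y_{a_1}\cdots y_{a_j}\ \ge\ c\rho^j.
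\end{equation}
Here and below $c>0$ depends only on $\Theta$.

Next consider the untruncated chain modulo $n$, viewed as a chain on the grid of spacing $1/b$ in the circle. Let $q$ be any stationary law for it. We claim that
\begin{equation}\label{eq:q}
\sum_xq(x)^2\ge c\rho^\ell.
\end{equation}

For a subset $E$ of the circle, let $E^{[r]}$ be the set of points within distance $r/b$ of some point of $E$. Each $\sigma_a$ is a 2-Lipschitz involution, and rounding moves a point by at most $1/b$. So stationarity gives
\[
q\big(E^{[2r+1]}\big)\ge\sum_ap_a\,q\big((\sigma_aE)^{[r]}\big).
\]
Thus, if $W_t$ is the group walk with steps multiplied on the left, the quantity $q\big((W_tE)^{[2^{k-t}-1]}\big)$ is a nonnegative supermartingale for $0\le t\le k$. Stop it when $W_t=\sigma_a$, and replace $E$ by $\sigma_aE$. We obtain
\begin{equation}\label{eq:push}
q\big((\sigma_aE)^{[2^k]}\big)\ge F_{a,k}\,q(E).
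\end{equation}

We may assume $j=\ell-k-2$ is positive, since otherwise \eqref{eq:q} follows from $\sum q^2\ge1/n$. The three arcs $\{x:\operatorname{dist}(x,I_a)\ge\frac12\}$ cover the circle. Let $E_0$ be one with $q(E_0)\ge\frac13$, corresponding to $a=a_1$. For a reduced word $a_1\cdots a_j$, define
\[
E_i=(\sigma_{a_i}E_{i-1})^{[2^k]}\qquad(1\le i\le j).
\]
By induction, every point of $E_i$ is at distance less than $2^{k+1}/b$ from the middle half of $I(a_i\cdots a_1)$. This is clear for $i=1$. If it holds for $i$, then $E_i$ lies in the interior of that arc, because the margin $2^{-i-1}$ is at least $2^{k+1}/b$. There $\sigma_{a_{i+1}}$ halves distances, and the next enlargement adds only $2^k/b$.

So the sets $E_j$ for different words are disjoint, and each contains at most $2^{k+3}$ grid points. By \eqref{eq:push}, $q(E_j)^2\ge\frac19y_{a_1}\cdots y_{a_j}$. Now \eqref{eq:q} follows from \eqref{eq:words} and the Cauchy--Schwarz inequality.

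Finally, fix $\ell$ and let $q_m$ be the image of $\phi/\Lambda$ modulo $n$. Lemma \ref{lem:square} and Cauchy--Schwarz give $2\Lambda\ge\Lambda^2\sum q_m^2/m$, that is,
\[
\Lambda\le 2m\Big/\sum q_m^2.
\]
The law $q_m$ fails to be stationary only because of the initial visit, the last step, and steps truncated at $1$. The latter start in $[n]$, so their expected number is at most $\sum_{i\le n}\phi(i)\le\sqrt{2n\Lambda}$. Also $\Lambda\ge m$, since a step advances by at most $n$. Hence, along any sequence with $m\to\infty$ and $\theta_m\to\theta\in\Theta$, every limit point of $q_m$ is stationary for $\theta$. By \eqref{eq:q} and compactness, $\sum q_m^2\ge c\rho^\ell/2$ throughout $\Theta$ once $m$ is large.
\end{proof}

\section{From interleavings to circuits}\label{sec:circuits}

We now make the index chain govern a tour. The parameter $\theta$ will simply multiply some of the conductances.

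\begin{prop}\label{prop:tour}
For every $\delta\in(0,\frac12)$ there is $\delta'\in(0,\delta)$ with the following property. For every $L$ there are circuits $\theta c^0+c^1$ on a common set $V$, with $c^0,c^1\ge0$, and a common tour, whose occupations satisfy
\[
\lambda(\theta)\ge L\,\lambda(\theta')
\]
whenever $\theta,\theta'\in[\frac12,2]$, $|\theta-1|\le\delta'$ and $|\theta'-1|\ge\delta$.
\end{prop}

\begin{proof}
Take $\rho$ from Lemma \ref{lem:short} for $\Theta=[\frac12,2]\setminus(1-\delta,1+\delta)$. Choose $\delta'$ so that the maximum of $F_{\max}$ over $|\theta-1|\le\delta'$ is less than $\rho$. By Lemmas \ref{lem:long} and \ref{lem:short}, we can choose $\ell$ and then $m$ so that $\Lambda(\theta)\ge3L\Lambda(\theta')$ for all $\theta,\theta'$ as in the statement. It suffices to find a tour and a number $M$ with
\begin{equation}\label{eq:compare}
M\Lambda(\theta)/9\le\lambda(\theta)\le M\Lambda(\theta)/3\qquad(\tfrac12\le\theta\le2).
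\end{equation}

Let $\tau$ be the random increasing sequence in $[K]$ given by Lemma \ref{lem:ramsey}, for a small $\varepsilon$. The nodes are the $N$-element subsets of $[K]$, which we think of as timetables, and $z$ is any one of them. Writing $w$ for the weights of Section \ref{sec:sensitive}, define for $x\ne y$
\[
c(x,y)=\eta+2(\theta+2)\sum_Aw(A)\,\Prob(\tau_A=x,\ \tau_{A^c}=y).
\]
The small constant $\eta>0$ ensures connectedness. This is symmetric and has the form $\theta c^0+c^1$.

For $k\in[K]$ let $S_k=\{x:k\notin x\}$. The tour runs through $S_1,\dots,S_K$ a total of $M$ times and then goes to $\{z\}$. To compute its occupation we use the test functions
\[
P_k(x)=h\big(1+\#\{t\in x:t<k\}\big)\qquad(1\le k\le K+1).
\]
Note that $P_1=\Lambda$, that $P_{K+1}=0$, and that $P_k=P_{k+1}$ on $S_k$. So the left sides of \eqref{eq:dynkin}, with $P=P_k$ on the leg to $S_k$, add up to $\Lambda$ in each round.

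Suppose $x\notin S_k$, say $k$ is the $i$th element of $x$. Then $P_k(x)=h(i)$. If $x=\tau_A$ and $y=\tau_{A^c}$, then $P_k(y)=h(g_A(i))$. Therefore
\[
\Delta P_k(x)=2(\theta+2)\sum_Aw(A)\,\Prob(\tau_A=x)\big(h(i)-h(g_A(i))\big)+\eta\sum_y\big(P_k(x)-P_k(y)\big).
\]
Replace $\Prob(\tau_A=x)$ by the common approximation $\pi(x)$ from Lemma \ref{lem:ramsey} and use \eqref{eq:h}. This gives
\[
\big|\Delta P_k(x)-2(\theta+2)\pi(x)\big|\le e(x),
\]
where $e(x)$ does not depend on $k$ and $\sum_xe(x)\le(8\varepsilon+\eta|V|^2)\max h$. As $h$ is bounded uniformly in $\theta\in[\frac12,2]$, we can choose $\varepsilon$ and then $\eta$ to make this sum at most $1$.

Let $\psi(x)$ be the contribution of the last leg to the occupation at $x$. It is at most some constant $C$ independent of $M$ and $\theta$. The other legs contribute $\lambda-\psi(x)$ in total. Summing \eqref{eq:dynkin} over them gives
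\[
\Big|M\Lambda-2(\theta+2)\sum_x\pi(x)\big(\lambda-\psi(x)\big)\Big|\le\lambda.
\]
Since $5\le2(\theta+2)\le8$, we conclude that $4\lambda-8C\le M\Lambda\le9\lambda$. This implies \eqref{eq:compare} for large $M$.
\end{proof}

Next we trade $\theta$ for the lattice parameter $s$.

\begin{defn}
A \define{program} consists of an itinerary on a family of circuits
\[
c_s=\frac{s}{s+1}\,c^{(1)}+\frac{s}{s+2}\,c^{(2)}\qquad(s>0),
\]
where $c^{(1)},c^{(2)}$ are symmetric and nonnegative, and $z$ is joined to $o$ by the resistance $R_s$.
\end{defn}

\begin{prop}\label{prop:program}
Let $O\subseteq(0,\infty)$ be open. Every $s_0\in O$ has an open neighborhood $W\subseteq O$ with the following property. For every compact interval $J\subset(0,\infty)$ and every $\varepsilon\in(0,1)$, there is a program whose avoidance probability is at most $\varepsilon$ for $s\in J\cap W$ and at least $1-\varepsilon$ for $s\in J\setminus O$.
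\end{prop}

\begin{proof}
The function
\[
\theta(s)=\frac{s+2}{s+1}\cdot\frac{s_0+1}{s_0+2}
\]
is strictly decreasing, takes values in $(\frac12,2)$, and equals $1$ at $s_0$. Choose $\delta\in(0,\frac12)$ so that $|\theta(s)-1|\ge\delta$ outside $O$. Take $\delta'$ from Proposition \ref{prop:tour} and let $W=\{s:|\theta(s)-1|<\delta'\}$.

The circuits $\frac{s}{s+2}\big(\theta(s)c^0+c^1\big)$ have the form required of a program, and their occupations are $\frac{s+2}{s}\lambda(\theta(s))$. The factor $(s+2)/(sR_s)$ is bounded above and below on $J$. So if $L$ is large, there is $t>0$ such that
\[
t\,\frac{s+2}{sR_s}\,\lambda(\theta(s))
\]
is at least $\log(2/\varepsilon)$ on $J\cap W$ and at most $\varepsilon/2$ on $J\setminus O$. Now apply Lemma \ref{lem:repeat}.
\end{proof}

\section{From circuits to domains}\label{sec:build}

Fix a program and a compact interval $J$. Number its nodes $0,1,\dots,|V|-1$, with $z=0$. We build it in $\Z^d$ at a large even scale $r$. Constants and error terms in this section are uniform in $s\in J$.

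Let $v_*=(-2r,0,\dots,0)$. Define the \define{height} of a point to be its first coordinate plus $2r$. For a node $x$, let
\[
\Omega_x=[4x-1,4x+1]\times[-1,1]^{d-2}.
\]

\begin{defn}
For an integer $H\ge4r$, or $H=\infty$, the \define{hub} $U_x(H)$ is the set of lattice points whose closed centered unit cube meets the convex set
\[
\{v_*+t(1,\omega):\ r\le t\le H,\ \omega\in\Omega_x\}.
\]
Its \define{base} and \define{top} are its points of height $r$ and $H$.
\end{defn}

Each hub is connected. For large $r$, different hubs are neither overlapping nor adjacent. The hub $U_0(H)$ contains the cube $[-r,r]^d\cap\Z^d$.

We join the hubs by wires running below their bases. Divide the planes
\[
\{v_3=t,\ v_4=\cdots=v_d=0\},\qquad t\in[-r,r]\text{ even},
\]
as evenly as possible among the triples $(x,y,\kappa)$ with $x<y$ and $\kappa\in\{1,2\}$. In each plane belonging to $(x,y,\kappa)$, and for each $0\le i\le r/2$, there is an available \define{wire}. It starts at the base point of hub $x$ with second coordinate $4xr-2i$, and ends at the base point of hub $y$ with second coordinate $4yr+2i$. If $L$ is the distance between these points, it goes down $\kappa L/2$ steps, across $L$ steps, and up again. Its conductance is
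\[
\frac1{L+\kappa L/s}=\frac1L\cdot\frac{s}{s+\kappa}.
\]

The wires in one plane are nested with gaps of at least $2$. So distinct wires are not adjacent, and a wire touches the hubs only at its two ends. Each triple has on the order of $r^2$ available wires, with $4r\le L\le4|V|r$. For large $r$ we can therefore select some of them so that $\sum1/L$ is within $1/r$ of $c^{(\kappa)}(x,y)$. Then the selected wires between hubs $x$ and $y$ have total conductance $c_s(x,y)+O(1/r)$.

The next lemma lets us treat a hub as a single node, however tall it is. Write $\Delta_U$ for the Laplacian that uses only the edges inside $U$.

\begin{lem}\label{lem:hub}
Let $U=U_x(H)$ with $H$ finite, and let $f\colon U\to\R$. Suppose that either
\begin{itemize}
\item $\nu=\Delta_Uf$ on all of $U$, or
\item $f$ is constant on the top, $\nu=\Delta_Uf$ off the top, and $\nu=0$ on the top.
\end{itemize}
Then, with $C$ independent of $r$ and $H$,
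\[
\max f-\min f\le C\big(\|\nu\|_1^{9/10}\|\nu\|_\infty^{1/10}+r^{-1/2}\|\nu\|_1\big).
\]
\end{lem}

\begin{proof}
We construct a unit flow out of each $v\in U$. Choose a point $p$ of the defining convex set in the unit cube of $v$, say at height $t$. Let $t'=2t$ if $2t\le H$, and $t'=t/2$ otherwise, so that $t'\in[r,H]$. Pick $\omega\in\Omega_x$ uniformly. Travel straight from $p$ to $v_*+t'(1,\omega)$. Then follow the ray from $v_*$ through this point, to height $r$ in the first case and to height $H$ in the second. The unit cubes we pass through give a random lattice path in $U$, which visits each point at most once per segment.

Put $k(w)=(1+|w|)^{1-d}$. The directions of both segments stay a fixed angle away from the hyperplanes of constant height. So the values of $\omega$ for which the first segment meets the cube of $w$ form a set of diameter at most $C/(1+|w-v|)$. For the second segment the bound is $C/(1+|w-v_*|)$. Hence the expected number of visits to $w$ is at most
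\[
Ck(w-v)+Ck(w-v_*).
\]

Let $\mathbf j_v$ be the expected signed number of crossings of each edge, and let $\mathbf j_\nu=\sum_v\nu(v)\mathbf j_v$. Since $d\ge3$, the function $k$ lies in $\ell^{5/3}$ and $\ell^2$, and $\sum_{w\in U}k(w-v_*)^2\le C/r$. Thus $\|\mathbf j_v\|_2\le C$. By Young's inequality,
\[
\|\mathbf j_\nu\|_2\le C\|\nu\|_{10/9}+Cr^{-1/2}\|\nu\|_1\le C\|\nu\|_1^{9/10}\|\nu\|_\infty^{1/10}+Cr^{-1/2}\|\nu\|_1.
\]

The expected value $\bar f$ of $f$ at the end of the path does not depend on $v$. Writing $\nabla f$ for the drop in $f$ along an edge, we have $f(v)-\bar f=\langle\mathbf j_v,\nabla f\rangle$. In both cases, summation by parts shows that the power dissipated in $U$ is
\[
\sum_v\nu(v)\big(f(v)-\bar f\big)=\langle\mathbf j_\nu,\nabla f\rangle.
\]
This power is at least $\min(s,1)\|\nabla f\|_2^2$. So $\|\nabla f\|_2\le C\|\mathbf j_\nu\|_2$, and hence $|f(v)-\bar f|\le C\|\mathbf j_\nu\|_2$.
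\end{proof}

Now take the union of the selected wires and one hub of finite height for each node. Given a nonempty $S\subseteq V$, declare the tops of the hubs in $S$ to be terminals. For $y\in S$, let $\Phi_y(v)$ be the probability that the $s$-walk from $v$ on this fixed set reaches a terminal before visiting $0$, and first does so in hub $y$. This is the black box of the lattice circuit. We show that it is nearly the black box of the program.

\begin{lem}\label{lem:box}
For every $\delta>0$ there is a radius $\varrho$, depending only on $d$, $J$ and $\delta$, such that for all sufficiently large $r$,
\[
|\Phi_y(v)-Q_S(x,y)|\le\delta
\]
whenever $v$ lies in hub $x$ and $|v|>\varrho$. This holds uniformly in $S$, $y$, $s\in J$ and the heights of the hubs.
\end{lem}

\begin{proof}
The function $\Phi_y$ takes values in $[0,1]$, vanishes at $0$, and is harmonic away from $0$ and the terminals. Let $I=-\Delta\Phi_y(0)$ be the current into the origin. It is bounded by a constant depending only on $d$ and $J$.

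Let $g$ be the potential of a unit current from $0$ to the complement of the cube $[-r/2,r/2]^d$, which is grounded. Then $\Delta g=1_{\{0\}}-\beta$, where $\beta$ is a probability measure on the outer boundary of this cube. We have $0\le g\le G_s$. The maximum principle and the decay of $G_s$ give $g(0)=R_s+o(1)$ and $\|\beta\|_\infty=o(1)$ as $r\to\infty$.

Put $f=\Phi_y+Ig$, so that $\Delta f=-I\beta$ away from the terminals. Each wire carries a current of at most $1/(4r)$, and the sum of the absolute values of these currents is bounded. So on each hub, $f$ satisfies Lemma \ref{lem:hub} with $\|\nu\|_1=O(1)$ and $\|\nu\|_\infty=o(1)$. Therefore $f=f_x+o(1)$ on hub $x$, for some bounded numbers $f_x$.

Evaluating at the origin gives $I=f_z/R_s+o(1)$. For $x\in S$, evaluating on the top gives $f_x=1_{x=y}+o(1)$. For $x\notin S$, summing the equation $\Delta f=-I\beta$ over the hub gives
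\[
\sum_{x'}c_s(x,x')(f_x-f_{x'})+1_{x=z}\,f_z/R_s=o(1).
\]
These are the equations \eqref{eq:box} up to errors $o(1)$. That system is invertible, uniformly for $s\in J$, so $f_x=Q_S(x,y)+o(1)$. Finally $|\Phi_y(v)-f(v)|\le IG_s(v)$, which is at most $\delta/2$ outside a suitable ball.
\end{proof}

\section{Composing the stages}\label{sec:composing}

To run a program, we grow the hubs named by each leg of its itinerary in turn. Running infinitely many programs, one after another, gives the main result.

\begin{thm}\label{thm:main}
Let $d\ge3$. A set $\Rec\subseteq(0,\infty)$ is the recurrence set of a growing domain in $\Z^d$ if and only if it is a $G_\delta$. In this case the domain can be chosen so that the $s$-walk is transient for every $s\notin\Rec$.
\end{thm}

\begin{proof}
One direction is Proposition \ref{prop:gdelta}. For the other, we begin by choosing the programs.

Write $\Rec$ as a decreasing intersection of open sets. Each of these is a countable union of compact sets, which can be thickened inside it to open sets $O$ in such a way that every point lies in only finitely many of them. Cover each compact set by finitely many of the neighborhoods $W$ that Proposition \ref{prop:program} provides for its thickening. List all the resulting pairs as $(W_j,O_j)$, for $j\ge1$. Then:
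\begin{itemize}
\item each $s\in\Rec$ lies in infinitely many $W_j$;
\item each $s\notin\Rec$ lies in only finitely many $O_j$.
\end{itemize}
Let $J_j=[\frac1{j+1},j+1]$. Choose a program whose avoidance probability is at most $2^{-j}$ on $J_j\cap W_j$ and at least $1-2^{-j}$ on $J_j\setminus O_j$. If the list of pairs is finite, continue it with pairs of empty sets, using the program with one node and one leg.

Suppose the $j$th program has node set $V_j$ and $M_j$ legs. Put
\[
\delta_j=\frac{2^{-j}}{4M_j|V_j|},
\]
and let $\varrho_j$ be the radius from Lemma \ref{lem:box} for $J_j$ and $\delta_j$.

We now describe the growth. Start with the cube $[-1,1]^d\cap\Z^d$. The $j$th \define{phase} carries out the $j$th program. Choose $r\ge j$ large enough for Lemma \ref{lem:box}, and so large that the domain built so far lies in $[-r/2,r/2]^d$. Add the wires and the hubs of height $4r$. The earlier domain is now part of hub $z$.

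The phase has one \define{stage} for each leg. At the start of stage $k$, let $D$ be the domain so far. Let $B$ be the finite set consisting of the wires, the current hubs $x\notin S_k$, and the lattice points in the ball of radius $\max(\varrho_j,\varrho_{j+1})$. Imagine raising the hubs in $S_k$ to infinite height. By the first heat kernel bound in Section \ref{sec:domains}, there is $T\ge1$ such that the $s$-walk on the resulting set, started anywhere in $D$, is in $B$ at time $T$ with probability at most $\delta_j$, for all $s\in J_j$. In reality we raise these hubs to a finite height that puts their tops at distance more than $T+1$ from $D$, and use this domain for the next $T$ steps. During these steps the walker cannot tell the difference.

This defines a growing domain that does not depend on $s$. To analyze phase $j$, fix $s\in J_j$ and call a point \define{far} if it lies outside the ball of radius $\varrho_j$. For a far starting point $v$ in hub $x$, and for $y\in S_k$, let $K(v,y)$ be the probability that the walker avoids $0$ during stage $k$ and ends at a far point of hub $y$. It cannot reach the tops during the stage, so
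\[
\Phi_y(v)=\E_v\big[\Phi_y(X_T);\ \text{no visit to }0\text{ up to time }T\big].
\]
Except with probability $\delta_j$, the point $X_T$ is a far point of some hub $y'\in S_k$. There $\Phi_y$ is within $\delta_j$ of $1_{y'=y}$, by Lemma \ref{lem:box}. Hence $|\Phi_y(v)-K(v,y)|\le2\delta_j$. Applying the lemma again at $v$ gives
\[
|K(v,y)-Q_{S_k}(x,y)|\le3\delta_j.
\]

Now compose the stages, by induction from the last to the first. Each adds an error of at most $(3|V_j|+1)\delta_j$. So from a far point of hub $z$, the probability of avoiding $0$ throughout the phase is within $2^{-j}$ of the avoidance probability of the program. If also $s\in J_{j-1}$, the preceding phase ends at such a point except with probability $\delta_{j-1}\le2^{1-j}$.

Thus for each fixed $s$ and all large $j$,
\begin{align*}
s\in W_j&\implies\Prob_s(\text{no visit to $0$ in phase $j$})\le2^{2-j},\\
s\notin O_j&\implies\Prob_s(\text{some visit to $0$ in phase $j$})\le2^{2-j}.
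\end{align*}
By the Borel--Cantelli lemma, the $s$-walk is recurrent if $s\in\Rec$ and transient otherwise.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Three choices of $\Rec$ show what the theorem allows.

\begin{cor}
For each $d\ge3$ and each of the following behaviors, there is a growing domain in $\Z^d$ that has it:
\begin{itemize}
\item simple random walk is recurrent, but the $s$-walk is transient for all $s\ne1$;
\item simple random walk is transient, but the $s$-walk is recurrent for all $s\ne1$;
\item the $s$-walk is recurrent for irrational $s$ and transient for rational $s$.
\end{itemize}
There is no growing domain on which the $s$-walk is recurrent exactly for rational $s$.
\end{cor}

\begin{proof}
A point, its complement and the positive irrationals are $G_\delta$ sets. The positive rationals are not, by the Baire category theorem.
\end{proof}

It follows that no condition unaffected by bounded changes of conductance can be both necessary and sufficient for recurrence on growing domains. This rules out any criterion that uses volumes, isoperimetric profiles, spectral gaps or effective resistances only up to constant factors, even if it uses them at all times at once.

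The dictionary from the introduction can now be made exact:

\begin{center}
\begin{tabular}{|c|c|}\hline
\bf Circuits & \bf Growing domains\\ \hline
Node $x$ & Hub $U_x(H)$\\ \hline
Conductance $c_s(x,y)$ & Sum of $s/(L(s+\kappa))$ over wires\\ \hline
Terminals $S_k$ & Hubs raised in stage $k$\\ \hline
Resistance from $z$ to ground & $R_s=G_s(0)$\\ \hline
$Q_{S_1}\cdots Q_{S_M}$ & One phase of growth\\ \hline
\end{tabular}
\end{center}

The effective resistances at any one moment are stable. The instability enters through the composite, in which the place where one leg ends determines the cost of the next. Our domains are very irregular, and our use of Ramsey's theorem makes their time scales enormous. We have not determined which regularity assumptions on the growth restore stability.

\appendix

\section{Timetables that hide their order}\label{sec:ramsey}

The following lemma is a standard kind of consequence of Ramsey's theorem and the minimax theorem, and we claim no novelty for it. For an increasing sequence $\tau=(\tau_1,\dots,\tau_{2N})$ and $A\subseteq[2N]$, write $\tau_A=\{\tau_i:i\in A\}$.

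\begin{lem}\label{lem:ramsey}
For every $N$ and $\varepsilon>0$ there are an integer $K$, a random strictly increasing sequence $\tau$ of length $2N$ in $[K]$, and a probability distribution $\pi$ on the $N$-element subsets of $[K]$, such that every interleaving $A$ satisfies
\[
\sum_x\big|\Prob(\tau_A=x)-\pi(x)\big|\le\varepsilon.
\]
\end{lem}

\begin{proof}
Consider a game in which one player chooses the law of $\tau$. The other chooses, for each interleaving $A$, a function $f_A$ from the $N$-element subsets of $[K]$ to $[-1,1]$. The first player pays
\[
\sum_A\E\big[f_A(\tau_A)-f_A(\tau_{[N]})\big].
\]
Put $\delta=\varepsilon/\binom{2N}{N}$. Given the functions $f_A$, color each $N$-element set $x$ by the list of integers $\lfloor f_A(x)/\delta\rfloor$. The number of colors is bounded in terms of $N$ and $\varepsilon$. So if $K$ is large, Ramsey's theorem gives a set of size $2N$ all of whose $N$-element subsets have the same color. Taking $\tau$ to be this set costs at most $\varepsilon$.

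The payoff is bilinear on compact convex sets. By the minimax theorem, a single law of $\tau$ costs at most $\varepsilon$ against every choice of the $f_A$. Let $\pi$ be the law of $\tau_{[N]}$, and let $f_A(x)$ be the sign of $\Prob(\tau_A=x)-\pi(x)$.
\end{proof}

\end{document}
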